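\documentclass[secnumarabic]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand*{\tvec}[1]{\boldsymbol{\mathrm{#1}}}
\newcommand*{\mH}{m_{H^\pm}}
\newcommand*{\dme}{\Delta m_K^{\rm exp}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the phenomenology of a two-Higgs-doublet model with maximal CP symmetry\\ -- exclusion by neutral-meson data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the maximally-CP-symmetric model (MCPM) the second Higgs doublet couples to charm quarks with the strength of the top Yukawa coupling. This leads to large Drell--Yan cross sections at the LHC. A version with realistic fermion masses, the MCPM$'$, has been proposed as the origin of a diphoton excess at 95.4~GeV. We show that this coupling conflicts with neutral-meson data once the Cabibbo angle is included. In the MCPM$'$ the charged-Higgs box gives $(4.5~{\rm TeV}/\mH)^2$ times the measured $K_L$--$K_S$ mass difference, whereas tree-level unitarity requires $\mH\le0.85$~TeV. We then examine the two possible remedies, flavour alignment and cancellation against neutral-Higgs exchange, and bound both by rare dimuon decays. At leading order no Higgs masses compatible with unitarity remain. This holds for every orientation of the symmetric couplings among the two light families. For a real muon coupling, as in the MCPM, it also holds for arbitrary $d$--$s$ couplings, however finely tuned. For 200~GeV Higgs bosons the predicted cross section of 850~pb at 7~TeV is replaced by an upper limit of about 70~pb, even if the charm coupling is left free.
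\end{abstract}

\maketitle

\section{Introduction}

The potential of a two-Higgs-doublet model (THDM) with doublets $\varphi_1$, $\varphi_2$ is a quadratic polynomial in the bilinears~\cite{bilinears}
\begin{equation}
K_0=\varphi_i^\dagger\varphi_i\,,\qquad K_a=\varphi_i^\dagger\sigma^a_{ij}\varphi_j\,,\quad a=1,2,3\,.
\end{equation}
Generalised CP transformations act on $\tvec K$ as improper rotations. Invariance under $\tvec K\to-\tvec K$ leaves, in a suitable basis,
\begin{equation}\label{V}
V_{\rm MCPM}=\xi_0K_0+\eta_{00}K_0^2+\mu_1K_1^2+\mu_2K_2^2+\mu_3K_3^2\,,\qquad \mu_1\ge\mu_2\ge\mu_3\,.
\end{equation}
The reflections on the three coordinate planes are then symmetries as well. In~\cite{MMN} all four symmetries were extended to the fermions. Requiring non-degenerate masses and no large flavour-changing neutral currents gave the maximally-CP-symmetric model (MCPM),
\begin{equation}\label{Lsym}
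\mathscr L_{\rm Yuk}=-y_t\big(\bar t_R\tilde\varphi_1^\dagger Q_3-\bar c_R\tilde\varphi_2^\dagger Q_2\big)
-y_b\big(\bar b_R\varphi_1^\dagger Q_3-\bar s_R\varphi_2^\dagger Q_2\big)
-y_\tau\big(\bar\tau_R\varphi_1^\dagger L_3-\bar\mu_R\varphi_2^\dagger L_2\big)+h.c.
\end{equation}
Here $\tilde\varphi=i\sigma^2\varphi^*$, $y_f=\sqrt2\,m_f/v_0$ and $v_0=246.2$~GeV. We need the following properties of the model~\cite{MMN,MN1}:
\begin{itemize}
\item Only $\varphi_1$ has a vacuum expectation value. Its neutral boson $\rho'$ plays the role of the Standard Model (SM) Higgs boson.
\item The doublet $\varphi_2=(H^+,(h'+ih'')/\sqrt2)^{\rm T}$ consists of mass eigenstates, with $m_{h''}\le m_{h'}$.
\item In the notation of~\cite{GI} the quartic couplings are fixed by the masses:
\begin{equation}\label{lambdas}
\begin{aligned}
v_0^2\lambda_1&=v_0^2\lambda_2=m_{\rho'}^2\,, & v_0^2\lambda_3&=m_{\rho'}^2+2\mH^2\,,\\
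v_0^2\lambda_4&=m_{h'}^2+m_{h''}^2-2\mH^2\,,\qquad & v_0^2\lambda_5&=m_{h'}^2-m_{h''}^2\,.
\end{aligned}
\end{equation}
\end{itemize}

Drell--Yan production of $h'$, $h''$, $H^\pm$ was computed in~\cite{MN1}, and in~\cite{synopsis} for 7~TeV. Event generation was treated in~\cite{Brehmer}. The exact symmetry leaves fermions massless~\cite{MMN,FS}, so \eqref{Lsym} has always been regarded as a first approximation. In~\cite{MNprime} light-fermion masses and a CKM matrix were added. The resulting MCPM$'$ was found to fit a diphoton excess at 95.4~GeV, with $\mH\approx300$~GeV. Its collider signals were studied further in~\cite{Maciula}.

Here we show that the MCPM$'$ is excluded, together with a large class of other completions of~\eqref{Lsym}. Several ingredients are known. The charged-Higgs box with charm quarks constrains $K^0$--$\bar K^0$ mixing in other THDMs~\cite{WuSoni,CKG,GMV}, and \cite{CKG} also gives limits from $D^0\to\mu^+\mu^-$ and $K_L\to\mu^+\mu^-$. That a left-handed coupling cannot be aligned with up and down quarks at once is the idea of~\cite{BGNP}. Cancellations in Higgs-mediated mixing were studied in~\cite{NebotSilva}, and mass ceilings from exact symmetries in~\cite{Nebot}.

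The limits of~\cite{CKG,GMV} assume that different contributions do not cancel. They therefore cannot rule out a model whose symmetry-breaking terms are unknown. We drop this assumption. The main step is that neutral-Higgs exchange can lower the kaon mass difference only through those couplings which are bounded by $K_L$ decays.

\section{Yukawa couplings beyond the symmetry limit}\label{sec-class}

In a completion of the MCPM the couplings of $\varphi_1$ give the observed masses and the CKM matrix $V$, for which we use the standard phase convention. In the fermion mass basis the couplings of $\varphi_2$ read
\begin{equation}\label{Lgen}
\mathscr L_2=-\bar u_RY^u\tilde\varphi_2^\dagger\begin{pmatrix}u_L\\Vd_L\end{pmatrix}
-\bar d_RY^d\varphi_2^\dagger\begin{pmatrix}V^\dagger u_L\\d_L\end{pmatrix}
-\bar l_RY^l\varphi_2^\dagger\begin{pmatrix}\nu_L\\l_L\end{pmatrix}+h.c.
\end{equation}
We assume the following.
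\begin{itemize}
\item[(A1)] The potential is~\eqref{V}, and no further new physics contributes to the processes considered.
\item[(A2)] The block $R=(Y^u_{ij})_{i,j=u,c}$ has singular values $y=\kappa_cy_t$ and $y'\le0.1y$, with $0.95\le\kappa_c\le1.05$. The vector $(Y^u_{ut},Y^u_{ct})$ has norm at most $0.1y$. The vector $((Y^uV)_{td},(Y^uV)_{ts})$ has norm at most $0.02y$.
\item[(A3)] $Y^l_{\mu\mu}=we^{i\chi}$ with $w=\kappa_\mu y_\tau$ and $0.95\le\kappa_\mu\le1.05$.
\item[(A4)] $|Y^d_{ij}|\lesssim y_b$, and $|Y^d_{db}|,|Y^d_{sb}|\le0.1y_b$.
\end{itemize}
Thus the large couplings keep approximately their symmetric size, and mixing with the third family is small. No alignment among the two light quark families is assumed. We treat three cases.
\begin{itemize}
\item[(a)] \emph{The MCPM$'$.} Up to signs, $Y^u=y_t\diag(0,1,0)$, $Y^d=y_b\diag(0,1,0)$ and $Y^l_{\mu\mu}=y_\tau$; compare Eq.~(48) of~\cite{MNprime}.
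\item[(b)] \emph{Symmetric couplings with arbitrary orientation.} Here $Y^u=y_t\,r\,\ell$ and $Y^d=y_b\,r'\,\ell V$, with unit columns $r,r'$, a unit row $\ell$, $|r'_b|\le0.1$ and arbitrary $\chi$. This form results when the symmetry is broken only in the couplings of $\varphi_1$.
\item[(c)] \emph{Independent quark couplings.} $Y^u$ and $Y^d$ are restricted only by (A2) and (A4), and $\sin\chi=0$ as in~\eqref{Lsym}.
\end{itemize}

The Higgs masses are bounded from above. Tree-level unitarity, $|\re a_0|\le1/2$, requires~\cite{GI}
\begin{equation}
3\lambda_1+2\lambda_3+\lambda_4\le8\pi\,,\qquad \lambda_3+2\lambda_4+3\lambda_5\le8\pi\,.
\end{equation}
We insert~\eqref{lambdas} with $m_{\rho'}=125.2$~GeV. The first condition and the sum of both give
\begin{equation}\label{unit}
\Sigma\equiv2\mH^2+m_{h'}^2+m_{h''}^2\le8\pi v_0^2-5m_{\rho'}^2=1.445~{\rm TeV}^2,\qquad
m_{h'}^2\le\tfrac{8\pi}3v_0^2-m_{\rho'}^2<0.493~{\rm TeV}^2 .
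\end{equation}
In particular $\mH\le0.85$~TeV. We take all Higgs bosons to be much heavier than the $D$ meson. A lighter $h''$ would give $\Gamma(\rho'\to h''h'')\approx m_{\rho'}^3/(32\pi v_0^2)\approx0.3$~GeV, far above the observed width.

We work at leading order: tree level for neutral-Higgs exchange, one loop for the box, and leading-logarithmic QCD evolution of the operators. Omitted terms are estimated in the appendix. At the scale 600~GeV we use, evolving the values of~\cite{HZ},
\begin{equation}
y_t=0.87,\quad y_b=0.014,\quad y_\tau=0.010,\quad m_c+m_u=0.56~{\rm GeV},\quad m_s\pm m_d=50,\ 45~{\rm MeV}.
\end{equation}
From~\cite{PDG} we take the meson masses, $f_K=155.7$~MeV, $f_D=212$~MeV and
\begin{equation}
\dme=3.484\times10^{-15}~{\rm GeV},\quad\Gamma_{K_L}=1.287\times10^{-17}~{\rm GeV},\quad\Gamma_{D^0}=1.604\times10^{-12}~{\rm GeV}.
\end{equation}
In numerical relations Higgs masses are in TeV.

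With $O_{L,R}=\bar sP_{L,R}d$ and $F=f_Km_K^2/(m_s+m_d)=0.771~{\rm GeV}^2$, the $K^0$--$\bar K^0$ matrix elements are
\begin{equation}\label{bag}
\langle(\bar s\gamma^\mu P_Ld)^2\rangle=\tfrac23f_K^2m_K^2B_K,\quad
\langle O_L^2\rangle=\langle O_R^2\rangle=-\tfrac5{12}F^2B_2,\quad
\langle O_LO_R\rangle=\tfrac12F^2B_4 .
\end{equation}
Lattice QCD gives $B_K=0.524$, $B_2=0.479$, $B_4=0.897$ at 3~GeV~\cite{RBC}. Evolution to 600~GeV~\cite{BJU} multiplies $B_K$ by 0.77 and $B_2$ by 0.66, and leaves $B_4$ unchanged. Hence
\begin{equation}
B_K=0.40\,,\qquad B_\pm\equiv\tfrac12B_4\pm\tfrac5{12}B_2\,,\qquad B_+=0.58\,,\quad B_-=0.32\,.
\end{equation}

\section{Predictions for neutral mesons}

The muon couplings following from~\eqref{Lgen} are
\begin{equation}\label{muon}
\mathscr L=-\frac w{\sqrt2}\Big[h'\,\bar\mu(\cos\chi-i\gamma_5\sin\chi)\mu+h''\,\bar\mu(\sin\chi+i\gamma_5\cos\chi)\mu\Big].
\end{equation}
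In a dimuon decay the amplitudes $A_S$, $A_P$ multiplying $\bar\mu\mu$ and $\bar\mu i\gamma_5\mu$ are therefore obtained from the $h'$ and $h''$ exchange amplitudes by a rotation through $\chi$. They do not interfere in the rate.

\subsection{The decay $D^0\to\mu^+\mu^-$}

The bosons $h'$ and $h''$ couple to $\bar u\gamma_5c$ with strengths of modulus $|Y^u_{uc}\mp Y^{u*}_{cu}|/(2\sqrt2)$. With $F_D=f_Dm_D^2/(m_c+m_u)$ and $\beta_D^2=1-4m_\mu^2/m_D^2$ we get
\begin{equation}
\Gamma(D^0\to\mu^+\mu^-)=\frac{F_D^2w^2m_D}{128\pi}\big(\beta_D^3|A_S|^2+\beta_D|A_P|^2\big),
\end{equation}
where
\begin{equation}
|A_S|^2+|A_P|^2=\frac{|Y^u_{uc}-Y^{u*}_{cu}|^2}{m_{h'}^4}+\frac{|Y^u_{uc}+Y^{u*}_{cu}|^2}{m_{h''}^4}\ge\frac{2\eta^2}{m_{h'}^4}\,,\qquad
\eta^2\equiv|Y^u_{uc}|^2+|Y^u_{cu}|^2 .
\end{equation}
The SM amplitude is negligible. The limit $3.1\times10^{-9}$ on the branching ratio~\cite{LHCb} gives, for any $\chi$,
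\begin{equation}\label{eta}
\eta\le0.0562\,m_{h'}^2/\kappa_\mu\le0.0292\,,
\end{equation}
where the last step uses~\eqref{unit} and (A3).

\subsection{The charged-Higgs box}

The box with two $H^\pm$ and two light right-handed up-type quarks gives~\cite{CKG}
\begin{equation}
\mathscr H_{\rm box}=\frac{X^2}{128\pi^2\mH^2}\,(\bar s\gamma^\mu P_Ld)^2+h.c.,\qquad X=(V^\dagger Y^{u\dagger}Y^uV)_{sd}\,.
\end{equation}
A $\Delta S=2$ Hamiltonian contributes $\re\langle\mathscr H\rangle/m_K$ to $\Delta m_K$. Thus
\begin{equation}\label{box}
\frac{\Delta m_K^{\rm box}}{\dme}=731\,\frac{\re X^2}{\mH^2}\,.
\end{equation}
The box vanishes if $Y^u$ is aligned with the down quarks. We now show that~\eqref{eta} forbids this.

Put $N=R^\dagger R$. Since $N_{uc}=Y^{u*}_{uu}Y^u_{uc}+Y^{u*}_{cu}Y^u_{cc}$, the Cauchy--Schwarz inequality and~\eqref{eta} give
\begin{equation}\label{Nuc}
|N_{uc}|\le\eta\sqrt{y^2+y'^2}\le0.036\,y^2 .
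\end{equation}
The eigenvalues of $N$ are $y^2$ and $y'^2$. Therefore
\begin{equation}
|N_{uu}-N_{cc}|=\sqrt{(y^2-y'^2)^2-4|N_{uc}|^2}\ge0.987\,y^2 .
\end{equation}

The light block of $V$ differs from the real rotation $C$ with $\sin\theta=0.225$ by less than $10^{-3}$ in norm. Also $|V_{td}|<0.009$ and $|V_{ts}|<0.042$. By (A2), the $d$ and $s$ columns of $Y^uV$, restricted to the rows $u,c$, differ from those of $RC$ by at most $0.0019y$ and $0.0052y$. The top row adds at most $0.0002y^2$ to $X$. Hence
\begin{equation}
X=\sin\theta\cos\theta\,(N_{uu}-N_{cc})+\cos^2\theta\,N_{uc}^*-\sin^2\theta\,N_{uc}+\delta\,,\qquad|\delta|\le0.008\,y^2 .
\end{equation}
We can thus write $\pm X=x+E$, with real $x\ge0.216y^2$ and $|E|\le e\equiv0.044y^2$. With $E_1=\re E$ we have
\begin{equation}
\re X^2\ge(x+E_1)^2+E_1^2-e^2 .
\end{equation}
The right-hand side increases with $E_1$ for $E_1\ge-x/2$, and $e<x/2$. Its minimum is therefore $(x-e)^2$, at $E_1=-e$. We obtain
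\begin{equation}\label{boxmin}
|X|^2\ge\re X^2\ge(0.172\,y^2)^2,\qquad
\frac{\Delta m_K^{\rm box}}{\dme}\ge\frac{12.3\,\kappa_c^4}{\mH^2}\,.
\end{equation}
The box is positive and large for all orientations and phases allowed by $D^0\to\mu^+\mu^-$.

\subsection{Neutral-Higgs exchange in kaon mixing}

Let $a_L=Y^d_{sd}$, $a_R=Y^{d*}_{ds}$, $p=a_L-a_R$ and $q=a_L+a_R$. The $\Delta S=1$ couplings are
\begin{equation}\label{sd}
\mathscr L=-\frac1{2\sqrt2}\Big[h'\,\bar s(q-p\gamma_5)d-ih''\,\bar s(p-q\gamma_5)d\Big]+h.c.
\end{equation}
They give
\begin{equation}
\mathscr H_{\rm tree}=-\frac{(a_LO_L+a_RO_R)^2}{4m_{h'}^2}+\frac{(a_LO_L-a_RO_R)^2}{4m_{h''}^2}+h.c.
\end{equation}
From~\eqref{bag} we find $\langle(a_LO_L\pm a_RO_R)^2\rangle=\mp\frac12F^2(B_\pm p^2-B_\mp q^2)$, and so
\begin{equation}\label{tree}
\Delta m_K^{\rm tree}=\frac{F^2}{8m_K}\Big\{c'\big[(\re p)^2-(\im p)^2\big]+c''\big[(\im q)^2-(\re q)^2\big]\Big\},
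\end{equation}
\begin{equation}
c'=\frac{B_+}{m_{h'}^2}+\frac{B_-}{m_{h''}^2}\,,\qquad c''=\frac{B_-}{m_{h'}^2}+\frac{B_+}{m_{h''}^2}\,.
\end{equation}
Because $0<B_-<B_+<2B_-$ and $m_{h''}\le m_{h'}$, we have $0.9/m_{h'}^2\le c'\le c''\le2c'$.

Only $\im p$ and $\re q$ can lower $\Delta m_K$. In~\eqref{sd} these multiply $i(\bar s\gamma_5d+\bar d\gamma_5s)$, the operator that annihilates the $K_L$. The sign is the one expected from level repulsion, since mixing with a heavy boson lowers the $K_L$ mass. Any cancellation of the box therefore produces $K_L$ decays to muons.

\subsection{The decays $K_L\to\mu^+\mu^-$ and $K_L\to\pi^0\mu^+\mu^-$}

The operator just named has the matrix element $\sqrt2F$ between the $K_L$ and the vacuum. With $\beta=(1-4m_\mu^2/m_K^2)^{1/2}=0.905$, Higgs exchange alone gives
\begin{equation}
\Gamma(K_L\to\mu^+\mu^-)=\frac{F^2w^2m_K}{64\pi}\big(\beta^3A_S^2+\beta A_P^2\big).
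\end{equation}
Up to signs, $(A_S,A_P)$ is the vector $(\im p/m_{h'}^2,\ \re q/m_{h''}^2)$ rotated through $\chi$. We define the unit $U$ by $F^2U^2w^2m_K/(64\pi)=10^{-9}\,\Gamma_{K_L}$. Then
\begin{equation}\label{Uk}
U=\frac{2.96\times10^{-4}}{\kappa_\mu}~{\rm TeV}^{-2},\qquad
k\equiv\frac{F^2U^2}{8m_K\dme}=\frac{8\pi\,10^{-9}\,\Gamma_{K_L}}{w^2m_K^2\dme}=\frac{3.75}{\kappa_\mu^2}~{\rm TeV}^{-2}.
\end{equation}
Note that $k$ is independent of $f_K$ and of the quark masses.

We take the data and the SM values from~\cite{HHR}, in units of $10^{-9}$. The measured branching ratio is $6.84(11)$, of which the absorptive part accounts for about $6.5$. The remainder is below $0.6$ at two standard deviations. The term $A_S$ has no SM counterpart and adds incoherently, so it contributes at most $0.6$.

The term $A_P$ interferes with the dispersive SM amplitude. The SM prediction $7.44^{+0.41}_{-0.34}$ limits the square of this amplitude to $1.8$, again at two standard deviations. A new $Z$ penguin adds less than $0.4$ to the amplitude; see the appendix. Since $\sqrt{0.6}+\sqrt{1.8}+0.4<\sqrt7$, the term $A_P$ alone contributes at most $7$. Thus
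\begin{equation}\label{two}
A_S^2\le0.81\,U^2,\qquad A_P^2\le7.74\,U^2 .
\end{equation}

For a light $h''$ we also need the three-body decay, whose sensitivity to scalar operators was studied in~\cite{MST}. It proceeds through $\bar sd+\bar ds$, with matrix element $Gf_0$ and $G=(m_K^2-m_\pi^2)/(m_s-m_d)$. The form factor has $f_0(0)=0.97$ and a positive slope, and we set it to 1 in the dimuon range. By~\eqref{sd} the roles of the two bosons are now interchanged: $(\tilde A_S,\tilde A_P)$ is the rotated vector $(\re q/m_{h'}^2,\ \im p/m_{h''}^2)$. We find
\begin{equation}
\Gamma(K_L\to\pi^0\mu^+\mu^-)=\frac{G^2w^2}{2048\pi^3m_K^3}\big(I_3\tilde A_S^2+I_1\tilde A_P^2\big),
\end{equation}
\begin{equation}
I_n=\int_{4m_\mu^2}^{(m_K-m_\pi)^2}\!ds\;s\,\lambda^{1/2}(m_K^2,m_\pi^2,s)\Big(1-\frac{4m_\mu^2}s\Big)^{n/2},
\end{equation}
with $\lambda$ the K\"all\'en function. The integrals are $I_1=4.85\times10^{-4}$ and $I_3=2.29\times10^{-4}$~GeV$^6$. The branching ratio is then $10^{-12}(0.51\tilde A_S^2+1.09\tilde A_P^2)/U^2$.

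The experimental limit is $3.8\times10^{-10}$~\cite{KTeV}. We relax it to $5\times10^{-10}$ to allow for interference with the SM axial-vector and two-photon amplitudes, whose rates are a few times $10^{-12}$~\cite{MST}. This gives
\begin{equation}\label{three}
|\tilde A_P|\le21.6\,U\,,\qquad\tilde A_S^2+\tilde A_P^2\le(31.4\,U)^2 .
\end{equation}

\section{Exclusion of the perturbative mass range}

The SM contribution to $\Delta m_K$ is positive, both in perturbation theory and on the lattice~\cite{SMdm}. We use only this sign, which implies
\begin{equation}\label{cond}
\Delta m_K^{\rm box}+\Delta m_K^{\rm tree}\le\dme .
\end{equation}

\emph{Case (a).} Here $p=q=0$ and $|X|=y_t^2|V_{cd}V_{cs}|=0.166$, with negligible phase. From~\eqref{box},
\begin{equation}\label{resa}
\frac{\Delta m_K^{\rm box}}{\dme}=\Big(\frac{4.5~{\rm TeV}}{\mH}\Big)^2 .
\end{equation}
This is about 220 at the mass $\mH=300$~GeV favoured in~\cite{MNprime}. It exceeds 27 in the whole range~\eqref{unit}.

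\emph{Case (b).} Put $n=\ell V$. Then $X=y_t^2n_s^*n_d$, and \eqref{boxmin} gives $|n_dn_s|\ge0.155$. The same vector $n$ enters the down-quark couplings, $a_L=y_br'_sn_d$ and $a_R^*=y_br'_dn_s$. Since $|n_d|,|n_s|\le1$,
\begin{equation}
|p|^2+|q|^2=2\big(|a_L|^2+|a_R|^2\big)\ge2y_b^2\big(1-|r'_b|^2\big)|n_dn_s|^2\ge9.3\times10^{-6}.
\end{equation}
On the other hand, \eqref{two} and~\eqref{unit} give, for any $\chi$,
\begin{equation}\label{KLtype}
(\im p)^2+(\re q)^2\le8.55\,U^2m_{h'}^4\le2.1\times10^{-7}.
\end{equation}
With $c'\le c''\le2c'$ we get from~\eqref{tree}
\begin{equation}\label{pos}
\frac{\Delta m_K^{\rm tree}}{\dme}\ge\frac{k\,c'}{U^2}\Big\{|p|^2+|q|^2-4\big[(\im p)^2+(\re q)^2\big]\Big\}.
\end{equation}
Here $k/U^2=4.28\times10^7$~TeV$^2$ and $c'\ge1.82$~TeV$^{-2}$. The right-hand side therefore exceeds 600. The box is positive too, so \eqref{cond} fails.

\emph{Case (c).} For $\sin\chi=0$ the limits~\eqref{two} and~\eqref{three} read
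\begin{equation}
|\im p|\le U\min\big(\alpha_1m_{h'}^2,\ \alpha_3m_{h''}^2\big),\qquad|\re q|\le U\alpha_2m_{h''}^2,
\end{equation}
with $\alpha_1=0.9$, $\alpha_2^2=7.74$ and $\alpha_3=21.6$. We drop the positive terms in~\eqref{tree} and set $\zeta=m_{h''}^2/m_{h'}^2\le1$. Then
\begin{equation}\label{g}
-\frac{\Delta m_K^{\rm tree}}{\dme}\le k\,m_{h'}^2\,g(\zeta)\,,\qquad
g(\zeta)=\min(\alpha_1^2,\alpha_3^2\zeta^2)\Big(B_++\frac{B_-}\zeta\Big)+\alpha_2^2\zeta\,(B_++B_-\zeta)\,.
\end{equation}
The function $g$ is convex on $[0,\zeta_*]$ and on $[\zeta_*,1]$, where $\zeta_*=\alpha_1/\alpha_3=1/24$. At the end points $g(0)=0$, $g(\zeta_*)=6.88$ and $g(1)=7.70$. Hence $g(\zeta)\le6.61(1+\zeta)$ throughout. Combining \eqref{boxmin}, \eqref{Uk}, \eqref{cond} and~\eqref{g} we obtain a condition from which all flavour parameters have disappeared:
\begin{equation}\label{master}
\frac{12.3\,\kappa_c^4}{\mH^2}\le1+T\big(m_{h'}^2+m_{h''}^2\big)\,,\qquad T=\frac{25}{\kappa_\mu^2}\,.
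\end{equation}
The inequality of the arithmetic and geometric means gives
\begin{equation}
\mH^2\Big(m_{h'}^2+m_{h''}^2+\frac1T\Big)\le\frac18\Big(\Sigma+\frac1T\Big)^2 .
\end{equation}
Thus \eqref{master} requires
\begin{equation}\label{resc}
\Sigma\ge\big(1.98\,\kappa_c^2\kappa_\mu-0.04\,\kappa_\mu^2\big)~{\rm TeV}^2 .
\end{equation}
This is $1.94$~TeV$^2$ for the symmetric values $\kappa_c=\kappa_\mu=1$, and at least $1.66$~TeV$^2$ under (A2) and (A3). It contradicts~\eqref{unit}.

We summarise these findings.

\medskip\noindent
{\bf Result.} \emph{Assume (A1)--(A4) and work at leading order. In each of the cases (a), (b) and (c), no Higgs masses obeying tree-level unitarity are compatible with $\Delta m_K$ and the data on $D^0\to\mu^+\mu^-$, $K_L\to\mu^+\mu^-$ and $K_L\to\pi^0\mu^+\mu^-$.}
\medskip

The margins in cases (a) and (b) are far larger than any plausible correction. In case (c) the margin depends on the masses. For $\kappa_c=\kappa_\mu=1$, the condition~\eqref{master} fails by a factor of 100 at a common mass of 200~GeV, and by more than 3.5 for all masses below 500~GeV. At the edge of~\eqref{unit} this factor falls to about 1.8. Higher orders are no longer small there, so at this edge the exclusion is a leading-order statement only.

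Two possibilities lie outside the result. The first is an independent $Y^d$ combined with a complex muon coupling. The same steps then apply with $\alpha_1^2=\alpha_2^2=8.55$ and $\alpha_3=31.4$. They give $T=120/\kappa_\mu^2$, and $\Sigma\ge0.89$~TeV$^2$ for $\kappa_c=\kappa_\mu=1$. This removes the light spectra but falls short of a full exclusion. The second is a soft breaking term $\tvec\xi^{\rm T}\tvec K$ in the potential, which lifts the ceiling~\eqref{unit}. With the couplings of the MCPM$'$, \eqref{resa} then demands a charged-Higgs mass of about 4~TeV or more.

\section{Predictions for hadron colliders}

The charm-initiated Drell--Yan cross sections are proportional to $|Y^u_{cc}|^2$ for $h'$, $h''$ and to $|(Y^uV)_{cs}|^2$ for $H^\pm$. To within one per cent they are therefore at most $\kappa_c^2$ times their MCPM values. We now leave $\kappa_c$ free, keep the other assumptions with $\kappa_\mu=1$, and ask how much of the signal can survive.

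Consider the benchmark of~\cite{synopsis}, where $h'$, $h''$ and $H^\pm$ have masses of 200~GeV and the cross sections at 7~TeV are about 850~pb. Here \eqref{eta} gives $\eta\le0.00225$. Hence \eqref{Nuc} and~\eqref{boxmin} hold for all $\kappa_c\ge0.08$, and smaller values satisfy the limit below trivially. For equal masses we have $c'=c''=0.9/m_{h'}^2$. The first inequality in~\eqref{KLtype} then gives $-\Delta m_K^{\rm tree}\le1.16\,\dme$ for any $\chi$. From~\eqref{cond} we get $12.3\,\kappa_c^4\le0.04\times2.16$, that is,
\begin{equation}
\kappa_c^2\le0.084\,,\qquad\sigma(200~{\rm GeV};\ \sqrt s=7~{\rm TeV})\lesssim70~{\rm pb}\,.
\end{equation}
This limit allows for arbitrary cancellations. The ratio $\kappa_c^2$ applies equally at 13 and 13.6~TeV. For flavour-diagonal couplings, \eqref{resa} strengthens it to $\kappa_c^2\le0.045$, or about 40~pb.

As a second example take $m_{h''}=95.4$~GeV with flavour-diagonal couplings. In~\cite{MNprime} the oblique parameters gave $\mH<300$~GeV, and \eqref{resa} then requires $\kappa_c^2\le0.067$. The diphoton width and the total width both scale with $\kappa_c^2$, so the diphoton signal scales like the production rate. The value of 0.01~pb found in~\cite{MNprime} drops below $7\times10^{-4}$~pb, whereas the excess corresponds to 0.01--0.04~pb. With these couplings the boson $h''$ cannot account for the excess, even if the symmetry relation between the charm and top couplings is given up.

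\appendix
\section{Omitted contributions}

\emph{Further boxes.} The complete one-loop coefficients are given in~\cite{CKG,GMV}. Boxes with a $W$ or Goldstone boson, or with quark-mass insertions, either correct~\eqref{tree} by a loop factor or require $m_c^2$ or a top-row coupling. Under (A2) and (A4) the latter are of order $10^{-3}$ of~\eqref{box} or smaller.

The largest omitted box is the left--right one. Its coefficient has modulus $|XZ|/(32\pi^2\mH^2)$ with $Z=(Y^dY^{d\dagger})_{sd}$, and its matrix element is about 50 times that of $(\bar s\gamma^\mu P_Ld)^2$. Its relative size is thus about $200|Z/X|$, where
\begin{equation}
|Z|\lesssim0.01y_b^2+y_b(|a_L|+|a_R|)\,.
\end{equation}
This is below 3\% for $|a_L|+|a_R|\le10^{-3}$. For larger values, \eqref{KLtype} and~\eqref{pos} show that the tree term is positive and grows quadratically, so no cancellation can occur. Loop corrections to the couplings~\eqref{sd} are absorbed into $p$ and $q$.

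\emph{Penguins.} The $H^\pm$-induced $Z$ penguin vanishes for massless internal quarks~\cite{CKG,GMV}. With an internal top quark it replaces the SM short-distance factor for $K_L\to\mu^+\mu^-$, about $3.6\times10^{-4}$, by
\begin{equation}
\frac{(Y^uV)_{td}(Y^uV)_{ts}^*}{y_t^2}\,\frac{m_t^2}{8m_W^2}\,\frac{z(z-1-\ln z)}{(1-z)^2}\,,\qquad z=\frac{m_t^2}{\mH^2}\,.
\end{equation}
The last factor lies between 0 and 1. By (A2) the modulus of the product is below $1.2\times10^{-4}$. The SM short-distance amplitude is 0.9 in the units used before~\eqref{two}, so the allowance of 0.4 made there suffices. The photon penguin produces a vector muon current. This does not contribute to $K_L\to\mu^+\mu^-$ and can only increase the three-body rate.

\emph{CP impurity of the $K_L$.} The admixture $\epsilon\approx2\times10^{-3}$ changes a limit $|\im p|\le P$ into $|\im p|\le P+|\epsilon||\re p|$. Then $(\re p)^2-(\im p)^2\ge-P^2/(1-|\epsilon|^2)$, and similarly for $q$. The effect is negligible.

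\emph{Choice of scale.} The product $y^4B_K$ grows towards lower scales. Evaluating it at 600~GeV underestimates the box for lighter $H^\pm$, and overestimates it by less than 10\% at 850~GeV. The products of $F$, $F_D$ and $G$ with the quark couplings are invariant under QCD evolution.

\end{document}
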